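# Stability of the sharp σ₂-curvature inequality on the sphere by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Frank–Peteranderl stability theorem for the total $\sigma_2$-curvature on $\mathbb S^d$, $d\ge5$. We compose a balanced function with Möbius maps of a fixed small size, omit the Jacobian factor, and average. A maximum principle argument restores positivity of the scalar curvature at negligible cost. The proof uses no curvature flow, concentration compactness or spectral decomposition. It assumes no sharp inequality: the sharp $\sigma_2$-inequality is proved together with its remainder.

## 1. Introduction

Let $d\ge5$, $a=\frac{d-4}4$ and $q=\frac{4d}{d-4}$. For a smooth function $u>0$ on the unit sphere $(\mathbb S^d,g_*)$, put $g_u=u^{8/(d-4)}g_*$ and
$$
\sigma_1(u)=-\frac a2\Delta(u^2)-|\nabla u|^2+\frac d2a^2u^2,
$$
$$
e_2(u)=a^{-3}\Big(\sigma_1(u)+\frac12|\nabla u|^2+\frac{d-2}2a^2u^2\Big)|\nabla u|^2+\frac{d(d-1)}8u^4 .
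$$
Call $u$ *admissible* if $\sigma_1(u)>0$, that is, if $g_u$ has positive scalar curvature. The normalized total $\sigma_2$-curvature of $g_u$ is
$$
F_2[u]=\Big(\int_{\mathbb S^d}u^q\,d\omega\Big)^{-4/q}\int_{\mathbb S^d}e_2(u)\,d\omega ,
$$
and $S_d^{(2)}=F_2[1]$. For a Möbius map $\Psi$ with Jacobian $J_\Psi$, let $(u)_\Psi=J_\Psi^{1/q}\,u\circ\Psi$.

**Theorem** (Frank–Peteranderl [FP]). *There is $c_d>0$ such that every admissible $u$ satisfies*
$$
F_2[u]-S_d^{(2)}\ge c_d\inf_{\lambda\in\mathbb R,\ \Psi}\Big(\|\lambda(u)_\Psi-1\|_{W^{1,2}}^2+\|\lambda(u)_\Psi-1\|_{W^{1,4}}^4\Big).
$$

### Previous work

The inequality $F_2\ge S_d^{(2)}$ is due to Guan, Viaclovsky and Wang [GVW] when the $\sigma_2$-curvature is also positive. Ge and Wang [GeW] removed that assumption.

The proof in [FP] starts from a stronger result, a sharp comparison between $F_2$ and the Yamabe quotient. This comparison comes from fully nonlinear flows [GuW, GeW]; see also [GWW]. The proof then uses Lions's compactness theorem, a comparison of optimal Möbius maps for two norms, and an expansion in three ranges of spherical harmonics.

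Peteranderl [P] treats $\sigma_k$ on locally conformally flat manifolds, using a flow and a frequency decomposition. For $k=2$ he assumes that the $\sigma_2$-curvature is positive.

The shortest earlier route that I know is Wu's [Wu, Theorem D], stated for nonround Einstein manifolds. It combines the sharp comparison, Yamabe stability [ENS] and Case's energy identity. On the sphere, the Bianchi–Egnell theorem [BE] would replace [ENS]. This route rests on both the flow theory and an earlier stability theorem.

### What is new

The proof below needs neither of those two inputs. Apart from standard conformal identities, it uses only the non-sharp Sobolev–Poincaré inequality and the solvability of one monotone semilinear equation. It also gives the following.

- The sharp inequality $F_2\ge S^{(2)}_d$ and its equality cases are conclusions rather than inputs.
- One computation covers all $u$, with no division into local and global cases and no argument by contradiction. Thus $c_d$ can be computed from $d$ and two Sobolev–Poincaré constants.
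- The estimate holds for any $\Psi$ that puts the barycenter of $(u)_\Psi^q$ at the origin.

The averaging is a finite version of the second variation argument of Frank and Lieb [FL], which Case [C] applied to minimizers of $F_2$. A related averaging over stereographic poles appears in [FJWX]. Here the argument is applied to an arbitrary admissible function. The test functions then need not be admissible, and Lemma 2 deals with this by a standard penalization of the obstacle problem.

## 2. Preliminaries

From now on, integrals and norms refer to the uniform **probability** measure on $\mathbb S^d$. This only changes $c_d$. The constants $c,C>0$, and those implicit in $\lesssim$, depend only on $d$. Put
$$
p=\frac{2d}{d-2},\qquad \kappa=\frac{d(d-2)}4,\qquad K=\frac{d(d-1)}8,\qquad L=-\Delta+\kappa .
$$
To each $u$ we associate $w=u^{q/p}$, and likewise $w_s$ to $u_s$ and $w_\xi$ to $u_\xi$. Then
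$$
g_u=w^{4/(d-2)}g_*,\qquad u^q=w^p,\qquad u^4=w^{4-p},\qquad \sigma_1(u)=\frac{2a^2}{d-2}\,u^2\,\frac{Lw}w .
$$
So $u$ is admissible exactly when $Lw>0$. Write
$$
E(u)=\int e_2(u)=G(u)+K\int u^4,\qquad G(u)=\int\Gamma,
$$
where
$$
\Gamma=\frac1a\Big(\frac2{d-2}\frac{Lw}w+\frac{d-2}2\Big)u^2|\nabla u|^2+\frac1{2a^3}|\nabla u|^4. \tag{1}
$$
For admissible $u$, every term of $\Gamma$ is nonnegative. Since $E(1)=K$, the number
$$
m=\inf\big\{E(u)/\|u\|_q^4:\ u\text{ admissible}\big\}
$$
lies in $[0,K]$. We do not assume that $m=K$.

**Curvature identities.** If $A$ is the Schouten tensor of $g$, then $\sigma_1^g=\operatorname{tr}_gA$ and $2\sigma_2^g=(\sigma_1^g)^2-|A|_g^2$. For every smooth $u>0$,
$$
\sigma_1^{g_u}=\frac2{d-2}\,w^{1-p}Lw,\qquad E(u)=\int\sigma_2^{g_u}\,w^p. \tag{2}
$$
The first formula is the transformation law for scalar curvature. The second is Case's integration by parts identity [C], which identifies $F_2$ with the normalized total $\sigma_2$-curvature. Since $g_{(u)_\Psi}=\Psi^*g_u$, the map $u\mapsto(u)_\Psi$ preserves $E$, the $L^q$-norm and admissibility.

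We recall the first variation [V]. If $\dot g=2\varphi g$, then $\dot A=-\nabla_g^2\varphi$, so
$$
\dot\sigma_2^g=-4\varphi\,\sigma_2^g-\langle\sigma_1^gg-A,\nabla_g^2\varphi\rangle_g .
$$
By the Bianchi identity, $\sigma_1^gg-A$ is divergence free. Hence the derivative of $\int\sigma_2^g\,d\mathrm{vol}_g$ is $(d-4)\int\varphi\,\sigma_2^g\,d\mathrm{vol}_g$. Using (2) and $2\sigma_2^g\le(\sigma_1^g)^2$, we obtain, along any smooth path of positive functions,
$$
\frac d{ds}E(u_s)\le C\int(Lw_s)^2\,w_s^{1-p}\,\dot w_s\qquad\text{whenever }\dot w_s\ge0. \tag{3}
$$

**Balancing.** Every Möbius map is the composition of one of the standard maps $\Psi_\xi$, with $\xi\in\mathbb R^{d+1}$ and $|\xi|<1$, followed by an orthogonal map. These satisfy
$$
\Psi_\xi^*g_*=\rho_\xi^2g_*,\qquad J_{\Psi_\xi}=\rho_\xi^d,\qquad \rho_\xi(x)=\frac{1-|\xi|^2}{|x-\xi|^2}.
$$
Call $u$ *balanced* if $\int u^q=1$ and $\int x\,u^q=0$. By Hersch's lemma [H], for every smooth $u>0$ some $\lambda(u)_\Psi$ with $\lambda>0$ is balanced.

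Here is a proof. The integral $\int u^q\log\rho_\xi$ tends to $-\infty$ as $|\xi|\to1$, so $\int u^q\log J_\Phi$ has a maximizer $\Phi$ among Möbius maps. Replacing $\Phi$ by $\Psi_\xi\circ\Phi$ and differentiating at $\xi=0$ gives $\int\Phi(x)\,u^q=0$. Take $\Psi=\Phi^{-1}$ and $\lambda=\|u\|_q^{-1}$.

**The Sobolev–Poincaré inequality.** If $f\ge0$ and $\|f\|_r=1$, then $|1-\int f|\le\|f-\int f\|_r$, and so $\|f-1\|_r\le2\|f-\int f\|_r$. Thus, when $\|u\|_q=1$, the Sobolev–Poincaré inequality gives
$$
\|u-1\|_q\lesssim\|\nabla u\|_4,\qquad \|w-1\|_p\lesssim\|\nabla w\|_2. \tag{4}
$$

It follows that $G$ controls the distances in the theorem.

**Lemma 1.** *If $u$ is admissible and $\|u\|_q=1$, then*
$$
\|u-1\|_{W^{1,4}}^4+\|u-1\|_{W^{1,2}}^2+\|w-1\|_{W^{1,2}}^2\lesssim G(u).
$$

*Proof.* By (1), $\int(|\nabla u|^4+u^2|\nabla u|^2)\lesssim G(u)$. Together with (4), this bounds the first term.

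Next, $|\nabla w|^2=(q/p)^2u^{q/2}|\nabla u|^2$ and $1+u^{q/2}\lesssim u^2+|u-1|^{q/2}$. By Cauchy–Schwarz,
$$
\|\nabla u\|_2^2+\|\nabla w\|_2^2\lesssim\int u^2|\nabla u|^2+\|u-1\|_q^{q/2}\|\nabla u\|_4^2\lesssim G(u).
$$
The last step uses $q/2>2$, $\|u-1\|_q\le2$ and (4). Finally, $|u-1|\le|w-1|$, so $\|u-1\|_2\le\|w-1\|_2\lesssim\|\nabla w\|_2$ by (4). ∎

## 3. Restoring positive scalar curvature

The next lemma says that violating admissibility by $\varepsilon$ costs only $o(\varepsilon^2)$. The idea is to increase $w$, essentially only where $-\varepsilon\sqrt{w^2+|\nabla w|^2}\le Lw\le0$. This increases the volume and, by (3), hardly increases the energy.

**Lemma 2.** *Let $0<\varepsilon\le\frac14$, and let $u>0$ be smooth with $Lw>-\varepsilon\sqrt{w^2+|\nabla w|^2}$. Then*
$$
E(u)\ge m\|u\|_q^4-C\varepsilon^{13/6}N(u),\qquad\text{where } N(u)=\|\nabla u\|_4^4+\|w-1\|_{W^{1,2}}^2 .
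$$

*Proof.* The functions $\eta=\varepsilon\sqrt{w^2+|\nabla w|^2}$ and $\mu=Lw+\eta$ are smooth and positive. Fix $\tau>0$, which will tend to zero at the end. Constants in $O(\tau)$ may depend on $d$, $u$ and $\varepsilon$ only.

*The path.* For $0\le s\le1$, solve
$$
Lh_s+\mu\,(1-e^{-h_s/\tau})=s\eta. \tag{5}
$$
Zero is a subsolution and a large constant is a supersolution, so there is a smooth solution $h_s\ge0$. The nonlinearity is increasing, so the solution is unique by the maximum principle. In particular, $h_0=0$.

Put $w_s=w+h_s$ and $\mu_s=\mu e^{-h_s/\tau}$. The linearized operator $L+\mu_s/\tau$ is invertible, so $h_s$ is smooth in $s$ by the implicit function theorem. From (5),
$$
Lw_s=\mu_s-(1-s)\eta,\qquad (L+\mu_s/\tau)\,\dot w_s=\eta .
$$
The first equation gives $Lw_1>0$. Since also $w_1\ge w$ and $m\ge0$,
$$
E(u_1)\ge m\|u_1\|_q^4\ge m\|u\|_q^4 .
$$
The second equation gives $\dot w_s\ge0$ by the maximum principle. Integrating it then gives $\int\mu_s\dot w_s\le\tau\int\eta$.

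*The cost.* We have $(Lw_s)^2\le\eta^2+\mu\mu_s$ and $w_s\ge w$. Hence (3) yields
$$
\frac d{ds}E(u_s)\le C\int\eta^2w_s^{1-p}\dot w_s+O(\tau).
$$
Write $h=h_1$, $k=\min(1,h/w)$ and $I=\int u^4k$. Since $p>2$ and $u^4=w^{4-p}$, we have pointwise
$$
\int_0^1w_s^{1-p}\dot w_s\,ds=\int_w^{w+h}y^{1-p}\,dy\lesssim w^{2-p}k,\qquad \eta^2w^{2-p}\lesssim\varepsilon^2\big(u^4+u^2|\nabla u|^2\big).
$$
Integrate in $s$, and use Cauchy–Schwarz and $k^2\le k$. This gives
$$
m\|u\|_q^4-E(u)\le C\varepsilon^2\big(I+I^{1/2}\|\nabla u\|_4^2\big)+O(\tau). \tag{6}
$$

*The size of the correction.* Let $B=\int(w+|\nabla w|)h$. By (5), $Lh\le\eta$, so
$$
\|h\|_{W^{1,2}}^2\le\int hLh\le\varepsilon B .
$$
Moreover,
$$
\kappa\int wh+\int\nabla w\cdot\nabla h\le\int hL(w+h)=\int\mu\,he^{-h/\tau}\le\tau\int\mu .
$$
These two bounds give
$$
B\le C\|\nabla w\|_2\|h\|_{W^{1,2}}+O(\tau)\le C\|\nabla w\|_2\sqrt{\varepsilon B}+O(\tau).
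$$
Therefore $\int wh\le B\le C\varepsilon\|\nabla w\|_2^2+O(\tau)$.

Now $u^4=w^\gamma$ with $\gamma=4-p\in[\frac23,2)$. Where $w\ge\sqrt\varepsilon$, use $k\le h/w$. Where $w<\sqrt\varepsilon\le\frac12$, use $k\le1\le4(w-1)^2$. In both cases,
$$
u^4k\le\varepsilon^{\gamma/2}\big(\varepsilon^{-1}wh+4(w-1)^2\big).
$$
Hence $I\le C\varepsilon^{1/3}N(u)+O(\tau)$. Insert this in (6) and let $\tau\to0$. ∎

## 4. Proof of the theorem

Let $u$ be admissible and balanced, and write $G=G(u)$. Let $t\in(0,\frac12]$ be a small number, to be chosen depending only on $d$. For $|\xi|=t$, put
$$
u_\xi=u\circ\Psi_\xi^{-1},
$$
*without* the Jacobian factor. Let $\langle\cdot\rangle$ denote the average over the sphere $|\xi|=t$, and write $\rho=\rho_\xi$.

For a fixed exponent $r$, uniformly in $x$,
$$
\rho^r=1+2r\,\xi\cdot x-2rt^2+2r(r+1)(\xi\cdot x)^2+O(t^3).
$$
By rotation invariance, $\theta_r=\langle\rho^r\rangle$ does not depend on $x$. Since $\int\rho^d=1$ and $\langle(\xi\cdot x)^2\rangle=t^2/(d+1)$,
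$$
\theta_d=1,\qquad \theta_r=1-\frac{2r(d-r)}{d+1}\,t^2+O(t^3). \tag{7}
$$

The map $\Psi_\xi$ is an isometry from $\rho^2g_*$ to $g_*$. Quantities for $u_\xi$ are therefore computed from $u$ by replacing $g_*$ with $\rho^2g_*$. This multiplies the measure by $\rho^d$ and the lengths of gradients by $\rho^{-1}$, and it gives
$$
\rho^2\,(Lw_\xi)\circ\Psi_\xi=Lw+\kappa(\rho^2-1)w-(d-2)\nabla\log\rho\cdot\nabla w. \tag{8}
$$

**Step 1. The average energy drops by order $t^2G$.** By (1) and (8),
$$
G(u_\xi)=\int\rho^{d-4}\Gamma+\frac1a\int\Big((d-1)(\rho^{d-2}-\rho^{d-4})-\frac2{d-4}\nabla(\rho^{d-4})\cdot\nabla\log w\Big)u^2|\nabla u|^2 .
$$
The last term averages to zero, because $\langle\nabla(\rho^{d-4})\rangle=\nabla\theta_{d-4}=0$. Also $\langle\int u_\xi^4\rangle=\theta_d\int u^4=\int u^4$.

Put $X=\frac{d-2}{2a}\int u^2|\nabla u|^2$, so that $0\le X\le G$ by (1). Then (7) gives
$$
\begin{aligned}
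\langle E(u_\xi)\rangle-E(u)&=(\theta_{d-4}-1)\,G+\frac{2(d-1)}{d-2}(\theta_{d-2}-\theta_{d-4})\,X\\
&=-\frac{8t^2}{d+1}\Big((d-4)G-\frac{(d-1)(d-6)}{d-2}X\Big)+O(t^3)\,G .
\end{aligned}
$$
Since $(d-1)(d-6)\le(d-2)(d-5)$ and $d\ge5$, the expression in large parentheses is at least $G$. Thus
$$
\langle E(u_\xi)\rangle\le E(u)-\frac{8t^2}{d+1}G+Ct^3G. \tag{9}
$$

**Step 2. The volume term drops by at most order $t^4G$.** Let $V_\xi=\|u_\xi\|_q^q=\int\rho^du^q$. Then $\langle V_\xi\rangle=1$. Because $u$ is balanced,
$$
|V_\xi-1|=\Big|\int(\rho^d-1-2d\,\xi\cdot x)(u^q-1)\Big|\lesssim t^2\|w^p-1\|_1\lesssim t^2\|\nabla w\|_2 .
$$
The last step uses $\|w^p-1\|_1\le p\|1+w\|_p^{p-1}\|w-1\|_p$ and (4).

For $0<\alpha<1$ and $y>0$, convexity of $y^{\alpha-1}$ gives
$$
y^\alpha\ge y\big(1-(1-\alpha)(y-1)\big)\ge1+\alpha(y-1)-(y-1)^2.
$$
Therefore
$$
\langle V_\xi^\alpha\rangle\ge1-Ct^4\|\nabla w\|_2^2. \tag{10}
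$$
Taking $\alpha=4/q$ and using Lemma 1, we get $\langle\|u_\xi\|_q^4\rangle\ge1-Ct^4G$.

**Step 3. Conclusion.** We have $Lw>0$, $\frac13\le\rho\le3$ and $|\rho^2-1|+|\nabla\log\rho|\lesssim t$. So (8) gives
$$
Lw_\xi>-C_0t\sqrt{w_\xi^2+|\nabla w_\xi|^2}
$$
with $C_0=C_0(d)$. A change of variables and Lemma 1 give $N(u_\xi)\lesssim N(u)\lesssim G$. If $C_0t\le\frac14$, Lemma 2 yields
$$
E(u_\xi)\ge m\|u_\xi\|_q^4-Ct^{13/6}G .
$$
Average over $\xi$, and use Steps 1 and 2 and $0\le m\le K$:
$$
E(u)-m\ge\Big(\frac8{d+1}-Ct^{1/6}\Big)t^2\,G .
$$
Fixing $t=t(d)$ small enough, we have proved
$$
E(u)-m\ge c\,G(u)\qquad\text{for every balanced admissible }u. \tag{11}
$$

It remains to identify $m$. By Hersch's lemma, there are balanced admissible $u_j$ with $E(u_j)\to m$. By (11) and Lemma 1, $\|u_j-1\|_4\to0$. Since $E(u_j)\ge K\|u_j\|_4^4$, it follows that $m\ge K$. Hence $m=K$.

Finally, let $u$ be any admissible function, and choose $\lambda>0$ and $\Psi$ so that $v=\lambda(u)_\Psi$ is balanced. By (11) and Lemma 1,
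$$
F_2[u]-S_d^{(2)}=|\mathbb S^d|^{4/d}\big(E(v)-K\big)\gtrsim G(v)\gtrsim\|v-1\|_{W^{1,2}}^2+\|v-1\|_{W^{1,4}}^4 .
$$
This proves the theorem. ∎

## 5. Remark: a shortcut if the sharp comparison is assumed

This section is not needed for the proof above. It shows that if one accepts the two sharp inequalities quoted in [FP], then Lemma 2 and Steps 1 and 3 can be replaced by a few lines.

Put $Y(w)=\int(w^2+\kappa^{-1}|\nabla w|^2)$. The first inequality is the sharp Sobolev inequality $Y(w)\ge\|w\|_p^2$. The second is the comparison of [GuW, GeW]:
$$
E(u)\ge K\,Y(w)^{(d-4)/(d-2)}\qquad\text{for admissible }u.
$$

Let $u$ be admissible and balanced, and put $\delta=E(u)-K\ge0$. Averaging $Y(w_\xi)\ge V_\xi^{2/p}$ and using (10) gives
$$
Y(w)-\kappa^{-1}(1-\theta_{d-2})\|\nabla w\|_2^2\ge1-Ct^4\|\nabla w\|_2^2 .
$$
By (7), for a small fixed $t$ this yields $\|\nabla w\|_2^2\lesssim Y(w)-1$. This is the improved Sobolev inequality of Chang and Yang [CY]; an explicit constant is given in [WZ].

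If $\delta\le1$, the comparison now gives $\|\nabla w\|_2^2\lesssim\delta$. By Cauchy–Schwarz and $Y(w)\ge1$,
$$
\int u^4=\int w^{4-p}\int w^p\ge\Big(\int w^2\Big)^2\ge2\int w^2-1\ge1-\frac2\kappa\|\nabla w\|_2^2 .
$$
Hence $G(u)=\delta+K(1-\int u^4)\lesssim\delta$. If $\delta>1$, then $G(u)\le E(u)\le(K+1)\delta$. In both cases Lemma 1 finishes the proof. This passage from the Yamabe deficit to $G$ follows the scheme of [Wu].

## References

[BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[C] J. S. Case, *The Frank–Lieb approach to sharp Sobolev inequalities*, Commun. Contemp. Math. 23 (2021), 2050015.

[CY] S.-Y. A. Chang, P. C. Yang, *A perturbation result in prescribing scalar curvature on $S^n$*, Duke Math. J. 64 (1991), 27–69.

[ENS] M. Engelstein, R. Neumayer, L. Spolaor, *Quantitative stability for minimizing Yamabe metrics*, Trans. Amer. Math. Soc. Ser. B 9 (2022), 395–414.

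[FJWX] R. L. Frank, T. Jin, H.-Y. Wang, J. Xiong, *Sharp Sobolev inequalities under first moment constraints*, arXiv:2610.20001.

[FL] R. L. Frank, E. H. Lieb, *A new, rearrangement-free proof of the sharp Hardy–Littlewood–Sobolev inequality*, in: Spectral Theory, Function Spaces and Inequalities, Springer Basel, 2012, 55–67.

[FP] R. L. Frank, J. W. Peteranderl, *The sharp $\sigma_2$-curvature inequality on the sphere in quantitative form*, arXiv:2412.12819.

[GeW] Y. Ge, G. Wang, *On a conformal quotient equation. II*, Comm. Anal. Geom. 21 (2013), 1–38.

[GWW] Y. Ge, G. Wang, W. Wei, *Optimal geometric inequalities and fully nonlinear conformal flows*, arXiv:2609.11421.

[GVW] P. Guan, J. Viaclovsky, G. Wang, *Some properties of the Schouten tensor and applications to conformal geometry*, Trans. Amer. Math. Soc. 355 (2003), 925–933.

[GuW] P. Guan, G. Wang, *Geometric inequalities on locally conformally flat manifolds*, Duke Math. J. 124 (2004), 177–212.

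[H] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris Sér. A 270 (1970), 1645–1648.

[P] J. W. Peteranderl, *The sharp $\sigma_k$-curvature inequality on locally conformally flat manifolds in quantitative form*, arXiv:2609.13133.

[V] J. A. Viaclovsky, *Conformal geometry, contact geometry, and the calculus of variations*, Duke Math. J. 101 (2000), 283–316.

[WZ] G. Wang, M. Zhang, *Another sharp criterion for Dirac zero modes*, arXiv:2609.34958.

[Wu] W. Wu, *Rigidity, sharp inequalities, and stability for $\sigma_2$-curvature by a reference curvature technique*, arXiv:2609.10523.
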